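\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[top=1in,bottom=1in,left=1.25in,right=1.25in]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ch}{\mathrm{ch}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\BGL}{\mathrm{BGL}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\fib}{\operatorname{fib}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sone}{\mathbf{S}^1}
\newcommand{\hO}{\widehat{\Omega}}
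\newcommand{\tO}{\widetilde{\Omega}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title[The Chern character isomorphism over truncated Witt vectors]{A short proof of the Chern character isomorphism over truncated Witt vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X_{\centerdot}$ be a $p$-adic smooth scheme over the Witt vectors of a perfect field. Hu proved that for $i\leq p-4$ the Chern character identifies the Nisnevich sheaf $\mathcal{K}_{X_n,X_m,i}$ with a sum of cohomology sheaves of explicit complexes of differential forms. We give a short proof. It works for $i\leq p-3$, and it works on each affine open subset, hence also in the Zariski topology.

We integrate the Hochschild--Kostant--Rosenberg map over simplices of size $p^n$. In the relative situation the target of this map has vanishing Tate construction. This reduces the theorem to a statement on Hochschild homology, which follows from the formula for the volume of a simplex.
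\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The $p$-adic variational Hodge conjecture predicts which cycle classes on the special fiber of a smooth projective scheme $X$ over $W(\Bbbk)$ come from $X$. Bloch, Esnault, and Kerz \cite{BEK14} isolated its formal part as a lifting problem for $K_0$ along the thickenings $X_n=X\otimes W_n(\Bbbk)$, and solved this problem rationally when $p$ is large compared with the dimension. More general results were then obtained in \cite{Bei14} and \cite{AMMN22}. For a single step $X_m\subset X_n$ the obstructions lie in $p$-primary torsion groups, so an integral description of relative $K$-theory is needed. Hu \cite{Hu25} found this description. The purpose of this paper is to give it a short proof.

\subsection{Main result}
Let $\Bbbk$ be a perfect field of characteristic $p$, and write $W=W(\Bbbk)$ and $W_n=W_n(\Bbbk)$. A \emph{$p$-adic smooth scheme} $X_{\centerdot}$ is a system of smooth separated $W_n$-schemes $X_n$ of finite type with $X_{n+1}\otimes W_n=X_n$. For $n>m\geq 1$ let $p^{r,m}_{r,n}\Omega^{\bullet}_{X_{\centerdot}}$ be the complex
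\begin{gather*}
p^{rm}\mathcal{O}_{X_{rn}}\rightarrow p^{(r-1)m}\Omega^1_{X_{(r-1)n}/W_{(r-1)n}}\rightarrow\dots\rightarrow p^m\Omega^{r-1}_{X_n/W_n}
\end{gather*}
in degrees $0,\dots,r-1$.

\begin{theorem}[= Theorem \ref{thm:main}]\label{thm:intro}
Let $p\geq5$, let $X_{\centerdot}$ be a $p$-adic smooth scheme, and let $n>m\geq1$. The relative Chern character
\begin{gather*}
\ch=\sum_{r=1}^i\ch_r:\mathcal{K}_{X_n,X_m,i}\longrightarrow\bigoplus_{r=1}^i\mathcal{H}^{2r-i-1}\big(p^{r,m}_{r,n}\Omega^{\bullet}_{X_{\centerdot}}\big)
\end{gather*}
is an isomorphism for $0\leq i\leq p-3$ and an epimorphism for $i=p-2$. This holds for Nisnevich sheaves, for Zariski sheaves, and, if $X_1$ is affine, for the groups $K_i(X_n,X_m)$ before sheafification.
\end{theorem}

\begin{remark}
\begin{enumerate}[(i)]
\item The main theorem of \cite{Hu25} is the Nisnevich statement, with an isomorphism for $i\leq p-4$ and an epimorphism for $i\leq p-3$. For $p\leq3$ it asserts at most a surjection onto the zero sheaf. So Theorem \ref{thm:intro} contains it. The Zariski statement and the additional degree were left open in \cite[\S1.5(i) and Remark 10.4]{Hu25}.
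\item We define $\ch$ by crystalline Chern classes. In \S\ref{sub:Hu} we check that this is the map of \cite{Hu25}. That subsection is not used in the proof of Theorem \ref{thm:intro}.
\end{enumerate}
\end{remark}

\subsection{Comparison with earlier work}
The proof in \cite{Hu25} starts from Brun's isomorphism \cite{Bru01} between the relative $K$-theory and the cyclic homology of a square-zero ideal. That isomorphism is a zigzag, and most of the work goes into comparing it with $\ch$. This requires its compatibility with products, the mod $p$ multiplication tables of cyclic homology and of syntomic complexes, and a separate argument for the classes that are not products. We use none of these steps and no result of \cite{Hu25}. There is also no induction on $i$ or on $n-m$.

The observation that $\TC$ reduces to homotopy fixed points when the Tate construction vanishes is taken from Antieau, Mathew, Morrow, and Nikolaus \cite[Proposition 2.5]{AMMN22}. They apply it to the ideal $(p)$ of a $p$-torsion free ring \cite[Corollary B]{AMMN22}, and Proposition \ref{prop:criterion} below is a variant of their argument. We do not use their fiber square, the motivic filtration on $\TC$, or syntomic cohomology. Integration over simplices as a source of relative Chern characters is due to Karoubi \cite{Kar87}; see \cite{Tam14} for the $p$-adic case. Here it is carried out integrally, on the bar resolution of $A/p^n$. Defining Chern characters by universal classes is Gillet's method \cite{Gil81}, also followed in \cite{BEK14} and \cite{Hu25}. The complexes in the theorem, and their relation to cyclic homology, are due to Hu.

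The results we quote are general ones: the Dundas--Goodwillie--McCarthy theorem, the Nikolaus--Scholze formula for $\TC$, the vanishing of $\THH_*(\ZZ)$ at $p$ in low degrees, the Hochschild--Kostant--Rosenberg (HKR) theorem, the filtered Poincar\'e lemma, and the Hodge cohomology of $\BGL_N$. They are stated where they are needed.

\subsection{The idea of the proof}
Let $A$ be a smooth $W$-algebra. The ring $A_n=A/p^n$ is resolved by the functions on the simplices $x_0+\dots+x_q=p^n$ over $A$. Apply the HKR map to this resolution and integrate over the simplices. Since the $q$-simplex has volume $p^{nq}/q!$, the $r$-th step of the Hodge filtration lands, for small $r$, in
\begin{gather*}
p^{rn}\widehat{A}\rightarrow p^{(r-1)n}\hO^1_A\rightarrow p^{(r-2)n}\hO^2_A\rightarrow\cdots.
\end{gather*}
For $r\leq0$ this complex does not depend on $n$. So the map for the pair $(A_n,A_m)$ has a target with vanishing Tate construction. A map to such a target is automatically compatible with the cyclotomic Frobenius, and its connectivity on $K$-theory can therefore be read off on Hochschild homology. Finally, the map factors through the ordinary trace $K\rightarrow\mathrm{HC}^-$, so it is identified with $\ch$ by evaluating on diagonal matrices.

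\subsection{Organization of the paper}
In \S\ref{sec:chern} we define the Chern character. In \S\ref{sec:criterion} we prove the reduction to Hochschild homology. In \S\ref{sec:simplices} we set up the resolution and the integration map. In \S\ref{sec:main} we prove the theorem.

\subsection{Notations and conventions}
\begin{enumerate}[(i)]
\item Differential forms and Hochschild homology are taken over $W$ unless another base is shown, and $\HH$ is derived. A hat denotes $p$-adic completion. An \emph{essentially smooth} algebra is a localization of a smooth $W$-algebra.
\item We put $H_k=H^{-k}$. A spectrum or a complex is \emph{$c$-connective} if its homotopy or homology vanishes in degrees $<c$. For a functor $E$ and a ring map $R\rightarrow R'$, we put $E(R,R')=\fib(E(R)\rightarrow E(R'))$ when $E$ is $K$, $\TC$, $\THH$, or $\HH$.
\item Functors and natural maps are meant in the $\infty$-categorical sense. A map from a pointed space to a spectrum or complex $E$ is a pointed map to $\Omega^{\infty}E$.
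\item For a simplicial complex of abelian groups, $\Tot$ is the direct sum totalization. In simplicial degree $q$ its differential is $\sum_i(-1)^id_i$ plus $(-1)^q$ times the internal differential.
\item For $e\geq1$, the ideal $(p^e)^{[s]}\subset W$ is generated by the $p^{et}/t!$ with $t\geq\max(s,0)$. We often use $v_p(t!)\leq(t-1)/(p-1)$ for $t\geq1$. It gives $(p^e)^{[s]}=p^{es}W$ for $0\leq s<p$.
\end{enumerate}

\section{Crystalline Chern characters}\label{sec:chern}

In this section $1\leq r<p$.

\subsection{Filtered crystalline cohomology}
For a $W$-algebra $R$ essentially of finite type, let
\begin{gather*}
F^r(R)=\mathbf{R}\varprojlim_{\nu}\mathbf{R}\Gamma\big(((R/p^{\nu})/W_{\nu})_{\mathrm{crys}},\mathcal{J}^{[r]}\big).
\end{gather*}
Let $P\rightarrow R$ be a surjection with $P$ essentially smooth. Let $D$ be the limit over $\nu$ of the divided power envelopes of $P/p^{\nu}\rightarrow R/p^{\nu}$, compatible with the divided powers on $pW$. Let $J^{[s]}\subset D$ be the limit of their divided power filtrations, with $J^{[s]}=D$ for $s\leq0$. The filtered Poincar\'e lemma \cite[Theorem 7.2]{BeO78} gives an equivalence
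\begin{gather}\label{eq:poincare}
F^r(R)\simeq F^r(P,R):=\big(J^{[r]}\rightarrow J^{[r-1]}\otimes_P\Omega^1_P\rightarrow J^{[r-2]}\otimes_P\Omega^2_P\rightarrow\cdots\big),
\end{gather}
natural in $P\rightarrow R$. Taking $R=P$ gives a natural map $\Omega^{\geq r}_P\rightarrow F^r(P)$. If $A$ is smooth over $W$ and $A_e=A/p^e$, then
\begin{gather}\label{eq:lift}
F^r(A_e)\simeq p^{r,e}\hO_A:=\big(p^{re}\widehat{A}\rightarrow p^{(r-1)e}\hO^1_A\rightarrow\dots\rightarrow p^e\hO^{r-1}_A\rightarrow\hO^r_A\rightarrow\cdots\big).
\end{gather}
We write $p^{r,m}_{r,n}\Omega^{\bullet}_A=p^{r,m}\hO_A/p^{r,n}\hO_A$. The same description holds for an affine $p$-adic smooth scheme $X_{\centerdot}$, using the embeddings $X_e\subset X_{\nu}$. In particular, writing $X_e=\operatorname{Spec}R_e$,
\begin{gather}\label{eq:relative}
\fib\big(F^r(R_n)\rightarrow F^r(R_m)\big)\simeq\Gamma\big(X_1,p^{r,m}_{r,n}\Omega^{\bullet}_{X_{\centerdot}}\big)[-1].
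\end{gather}

\subsection{Universal classes}
For a functor $E$ from $W$-algebras to complexes, let $H^*(\BGL_N,E)$ be the cohomology of the total complex of the cosimplicial object $E(\mathcal{O}(\GL_N^{\bullet}))$. Let $T_N\subset\GL_N$ be the diagonal torus, and let $\xi_a\in H^1(\mathrm{B}T_N,\Omega^1)$ be the class of $\dd\log$ of the $a$-th entry. We use the following computation; see \cite[Theorem 9.2]{Tot18}.

\begin{theorem}\label{thm:BGL}
We have $H^a(\BGL_N,\Omega^b)=0$ for $a\neq b$. Restriction to $T_N$ identifies the ring $\bigoplus_bH^b(\BGL_N,\Omega^b)$ with the symmetric polynomials in $W[\xi_1,\dots,\xi_N]$.
\end{theorem}

These groups are finite free over $W$, so they do not change if $\Omega^b$ is replaced with $\hO^b$. Let $E$ be a complex of functors whose term $E^b$ in each degree $b$ is isomorphic to $\Omega^b$, $\hO^b$, or $0$. Then the spectral sequence of the naive filtration gives
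\begin{gather}\label{eq:even}
H^{2b}(\BGL_N,E)=H^b(\BGL_N,E^b),\qquad H^{2b-1}(\BGL_N,E)=0,
\end{gather}
and each of these groups is independent of $N\gg0$. We then omit $N$.

The plus construction is a stable equivalence. So by the Yoneda lemma, homotopy classes of natural maps $\BGL(R)^+\rightarrow E(R)[a]$ correspond to reduced classes in $H^a(\BGL,E)$. Here $R$ may range over any full subcategory of algebras that contains the $\mathcal{O}(\GL_N^q)$.

\begin{definition}\label{def:ch}
For essentially smooth $P$, let
\begin{gather*}
\ch_r^{\dR}:\BGL(P)^+\rightarrow\Omega_P^{\geq r}[2r]
\end{gather*}
be the natural map whose class in $H^r(\BGL,\Omega^r)$ restricts to $\frac{1}{r!}\sum_a\xi_a^r$. By \eqref{eq:even} it is unique up to contractible choice. The image of this class under $\Omega^{\geq r}\rightarrow F^r$ defines a natural map
\begin{gather*}
\ch_r:\BGL(R)^+\rightarrow F^r(R)[2r]
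\end{gather*}
for all $R$ essentially of finite type. On essentially smooth algebras it is the composite of $\ch_r^{\dR}$ with $\Omega^{\geq r}\rightarrow F^r$. Taking fibers along $R_n\rightarrow R_m$ and using \eqref{eq:relative}, we get for $i\geq1$
\begin{gather*}
\ch_r:K_i(R_n,R_m)\rightarrow H^{2r-i-1}\Gamma\big(X_1,p^{r,m}_{r,n}\Omega^{\bullet}_{X_{\centerdot}}\big).
\end{gather*}
The target is zero if $r>i$. The \emph{relative Chern character} is the sheafification of $\sum_r\ch_r$. For $i=0$ it is the zero map.
\end{definition}

\subsection{Comparison with the infinitesimal Chern character}\label{sub:Hu}

\begin{lemma}\label{lem:unique}
For $e=n,m$, let $\gamma_e:\BGL(R)^+\rightarrow F^r(R)[2r]$ be a natural map on smooth $W_e$-algebras that is homotopic to $\ch_r$. Choose any homotopy making $\gamma_n$ and $\gamma_m$ compatible with $R\rightarrow R/p^m$. Then the induced map on $K_i(R,R/p^m)$ is $\ch_r$.
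\end{lemma}
\begin{proof}
We may assume $\gamma_e=\ch_r$. Two choices of homotopy differ by a loop in the space of natural maps $\BGL(R)^+\rightarrow F^r(R/p^m)[2r]$ on smooth $W_n$-algebras. By the Yoneda lemma and \eqref{eq:lift}, the fundamental group of this space is $H^{2r-1}(\BGL,p^{r,m}\hO)$. It vanishes by \eqref{eq:even}.
\end{proof}

The complex $\ZZ_{X_e}(r)$ of \cite[Definition 8.3]{Hu25} is the fiber of the composite
\begin{gather*}
\ZZ_{X_1}(r)\xrightarrow{\dd\log}F^r(X_1)\rightarrow F^r(X_1)/F^r(X_e),
\end{gather*}
where $\ZZ_{X_1}(r)$ is the motivic complex. In other words, it is the homotopy pullback of $F^r(X_e)\rightarrow F^r(X_1)$ along $\dd\log$. In particular it is a functor of $X_e$, and we understand its cohomology on $\BGL_{W_e}$ as that of the simplicial scheme, which is the group computed in \cite[\S9]{Hu25}. The projection $\ZZ_{X_e}(r)\rightarrow F^r(X_e)$ is an equivalence on relative terms, and through \eqref{eq:relative} it gives the identification of these terms used there.

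The Chern character of \cite[\S9]{Hu25} is induced by compatible maps representing the classes on $\BGL_{W_e}$ that lift the motivic $\ch_r$. By \eqref{eq:lift} and \eqref{eq:even},
\begin{gather*}
H^{2r}(\BGL_{W_e},F^r)=H^{2r}(\BGL_{W_1},F^r)=H^r(\BGL,\Omega^r).
\end{gather*}
The map $\dd\log$ is multiplicative and preserves first Chern classes. Hence these classes project to the element that restricts to $\frac1{r!}\sum_a\xi_a^r$ on the torus. By Lemma \ref{lem:unique}, the relative Chern character of \cite{Hu25} is that of Definition \ref{def:ch}. Other sign conventions change $\ch_r$ by a sign depending on $r$ and $i$, which does not affect the theorem.

\section{Reduction to Hochschild homology}\label{sec:criterion}

\subsection{A recap of topological cyclic homology}
We use the following facts.
\begin{enumerate}[(a)]
\item If $R\rightarrow R'$ is surjective with nilpotent kernel, the cyclotomic trace $K(R,R')\rightarrow\TC(R,R')$ is an equivalence \cite[Theorem 7.0.0.2]{DGM13}.
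\item A cyclotomic structure on a bounded below $p$-complete spectrum $Z$ is an $\Sone$-action together with an equivariant map $\varphi:Z\rightarrow Z^{tC_p}$, and
\begin{gather*}
\TC(Z)=\fib\big(\varphi-\mathrm{can}:Z^{h\Sone}\rightarrow(Z^{tC_p})^{h\Sone}\big)
\end{gather*}
\cite[Corollary 1.5 and \S II.4]{NiS18}. If $Z$ is $c$-connective, then $\TC(Z)$ is $(c-1)$-connective \cite[Lemma 2.5 and Remark 2.14]{CMM21}.
\item Complexes with $\Sone$-action are equivalent to mixed complexes $(M,b,B)$, and for flat $P$ the object $\HH(P)$ corresponds to the Hochschild complex $C(P)$ with Connes' operator \cite[Chap.~7]{Lod98}, \cite{Hoy15}. With $u$ of degree $-2$, we have $M^{h\Sone}=(M[[u]],b+uB)$ and $M^{t\Sone}=M[[u]][u^{-1}]$. Moreover $M^{tC_p}=M^{t\Sone}/p$ \cite[Lemma IV.4.12]{NiS18}.
\item $\THH_k(\ZZ)_{(p)}=0$ for $0<k<2p-1$ (B\"okstedt; see \cite[Theorem 1.1]{LiM00}).
\end{enumerate}
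We write $\tr$ for the composite $K\rightarrow\TC\rightarrow\THH^{h\Sone}\rightarrow\HH^{h\Sone}$. It lifts the Dennis trace \cite[\S5]{BHM93}.

\begin{lemma}\label{lem:linearization}
If $p$ is nilpotent in the $W$-algebra $R$, then the fiber of $\THH(R)\rightarrow\HH(R)$ is $(2p-1)$-connective.
\end{lemma}
\begin{proof}
The fiber is $\THH(R)\otimes_{\THH(W)}\Theta$ with $\Theta=\fib(\THH(W)\rightarrow W)$. It is killed by a power of $p$, so it suffices to show that $\Theta/p$ is $(2p-1)$-connective. Consider
\begin{gather*}
\THH(W)\rightarrow\THH(W)\otimes_{\THH(\ZZ)}\ZZ=\HH(W/\ZZ)\rightarrow W.
\end{gather*}
By (d), the fiber of the first map is $(2p-1)$-connective at $p$. The second map is an equivalence mod $p$. Indeed, $\Bbbk$ is a filtered colimit of smooth $\mathbb{F}_p$-algebras and $\Omega^1_{\Bbbk/\mathbb{F}_p}=0$, so $\HH(\Bbbk/\mathbb{F}_p)=\Bbbk$ by the HKR theorem.
\end{proof}

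\subsection{A connectivity criterion}
For a differential graded $\ZZ[u]$-module $L$, let $L/u$ denote the cone of $u$. Thus $M[[u]]/u\simeq M$ for a mixed complex $M$.

\begin{proposition}\label{prop:criterion}
Let $R\rightarrow R'$ be a surjection of $W$-algebras with nilpotent kernel, with $p$ nilpotent in $R$. Let $M$ be a mixed complex representing $\HH(R,R')$. Let $L$ be a bounded below differential graded $\ZZ[u]$-module such that, for every $k$,
\begin{gather}\label{eq:prozero}
L_k\text{ is killed by a power of }p,\quad\text{and}\quad u^l:L_{k+2l}\rightarrow L_k\text{ is zero for }l\gg0.
\end{gather}
Let $f:M[[u]]\rightarrow L$ be a $u$-linear chain map. Suppose that the fiber of $f/u:M\rightarrow L/u$ is $c$-connective, with $c\leq2p-2$. Then the fiber of $f\circ\tr:K(R,R')\rightarrow L$ is $(c-1)$-connective.
\end{proposition}
\begin{proof}
\textbf{Step 1: $f$ comes from a map of mixed complexes.} This is the usual Koszul duality. Write $Y=L/u$ as $L\oplus\epsilon L$, with $\epsilon$ of degree $-1$, and make it a mixed complex by
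\begin{gather*}
\partial(x+\epsilon y)=\partial x+uy-\epsilon\,\partial y,\qquad B(x+\epsilon y)=-y.
\end{gather*}
For $x\in M$ we have $\partial f(x)=f(bx)+uf(Bx)$. It follows that $g(x)=f(x)-\epsilon f(Bx)$ is a map of mixed complexes $M\rightarrow Y$. It represents $f/u$.

Use a new variable $v$ for the fixed points of $Y$. Then $Y^{h\Sone}=Y[[v]]$ is the cone of $u-v$ on $L[[v]]$. By \eqref{eq:prozero}, the substitution $v\mapsto u$ is defined on $L[[v]]$, and
\begin{gather*}
0\longrightarrow L[[v]]\xrightarrow{u-v}L[[v]]\xrightarrow{v\mapsto u}L\longrightarrow0
\end{gather*}
is exact. Indeed, if $\sum_lx_lv^l$ maps to zero, its unique preimage has coefficients $y_l=-\sum_{k\geq0}u^kx_{l+k+1}$. So $Y^{h\Sone}\simeq L$, and $g^{h\Sone}$ corresponds to $f$. Since $L$ is bounded below, $Y^{t\Sone}\simeq L[u^{-1}]=0$. Hence $Y^{tC_p}=0$ by (c).

\textbf{Step 2: the map is cyclotomic.} Let $Z=\THH(R,R')$. Both $Z$ and $Y$ are bounded below and $p$-complete. Since $Y^{tC_p}=0$, the spectrum $Y$ has a unique cyclotomic structure, the equivariant map $Z\rightarrow M\xrightarrow{g}Y$ is a cyclotomic map in a unique way, and $\TC(Y)=Y^{h\Sone}\simeq L$. The induced map
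\begin{gather*}
K(R,R')\overset{\text{(a)}}{\simeq}\TC(Z)\longrightarrow\TC(Y)\simeq L
\end{gather*}
is $f\circ\tr$. By Lemma \ref{lem:linearization}, the fiber of $Z\rightarrow M$ is $(2p-2)$-connective. So the fiber of $Z\rightarrow Y$ is a $c$-connective cyclotomic spectrum, and its $\TC$ is $(c-1)$-connective by (b).
\end{proof}

\section{Integration over simplices}\label{sec:simplices}

From now on $p\geq5$, and $A$ is a smooth $W$-algebra. Let $e\geq1$.

\subsection{A simplicial resolution}
Let
\begin{gather*}
S_q=A[x_0,\dots,x_q]/(x_0+\dots+x_q-p^e),\qquad I_q=(x_0,\dots,x_q),\qquad P_q=(1+I_q)^{-1}S_q.
\end{gather*}
The face $d_i$ sets $x_i=0$ and the degeneracy $s_i$ replaces $x_i$ with $x_i+x_{i+1}$, with the usual renumbering. Thus $P_{\bullet}$ is a simplicial essentially smooth algebra, augmented to $P_q/I_qP_q=A_e$. For $n>m$, the substitution $x_i\mapsto p^{n-m}x_i$ maps the object for $e=n$ to the object for $e=m$, over $A_n\rightarrow A_m$. We call it the \emph{transition map}.

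\begin{lemma}\label{lem:resolution}
\begin{enumerate}[(i)]
\item The maps $P_{\bullet}\rightarrow A_e$ and $|\BGL(P_{\bullet})|\rightarrow\BGL(A_e)$ are weak equivalences.
\item The map $\omega\mapsto\dd x_1\cdots\dd x_s\wedge\omega$ induces an isomorphism $\Omega^{h-s}_A/p^e\cong H_s(\Omega^h_{P_{\bullet}})$ for all $h,s\geq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Each $x_i$ is a nonzerodivisor in $P_q$, and $d_i$ identifies $P_q/x_i$ with $P_{q-1}$ for $q\geq1$. So the other $x_j$ remain nonzerodivisors modulo $x_i$, and any intersection of the ideals $x_iP_q$ equals their product. The normalized complex of $P_{\bullet}$ therefore has terms $x_1\cdots x_qP_q$ and differential $d_0$. Its boundaries in degree $q$ are $x_0\cdots x_qP_q$, and for $q\geq1$ these are also its cycles. In degree $0$ the homology is $P_0/p^e=A_e$.

So $I_{\bullet}P_{\bullet}$ is contractible. It lies degreewise in the Jacobson radical. Hence $\GL_N(P_{\bullet})\rightarrow\GL_N(A_e)$ is surjective with contractible kernel $1+\mathrm{Mat}_N(I_{\bullet}P_{\bullet})$.

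(ii) Let $V_q=\bigoplus_i\ZZ\,\dd x_i/(\sum_i\dd x_i)$, a free group on $\dd x_1,\dots,\dd x_q$. Then
\begin{gather*}
\Omega^h_{P_{\bullet}}=\bigoplus_s\Lambda^sV_{\bullet}\otimes_{\ZZ}P_{\bullet}\otimes_A\Omega^{h-s}_A.
\end{gather*}
By (i) and flatness we may replace $P_{\bullet}$ with $A_e$ on the right. For $i\geq1$, the kernel of $d_i$ on $\Lambda^sV_q$ is spanned by the basis monomials containing $\dd x_i$. So the normalized complex of $\Lambda^sV_{\bullet}$ is $\ZZ\,\dd x_1\cdots\dd x_s$, placed in degree $s$.
\end{proof}

\subsection{The integration map}
The completed envelope $D_q$ of $P_q\rightarrow A_e$ is the $p$-completed divided power polynomial algebra over $A$ on $x_1,\dots,x_q$. Its ideal $J^{[s]}$ is topologically generated by the $(p^e)^{[k]}x^{[a]}$ with $k+|a|\geq s$, where $x^{[a]}=\prod_ix_i^{a_i}/a_i!$. Define a continuous map $\int:D_q\otimes\Omega^h_{P_q}\rightarrow\hO^{h-q}_A$ by
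\begin{gather}\label{eq:integral}
\int x^{[a]}\,\dd x_1\cdots\dd x_q\wedge\omega=(-1)^{q(q-1)/2}\,\frac{p^{e(|a|+q)}}{(|a|+q)!}\,\omega\qquad(\omega\in\Omega_A^{h-q}),
\end{gather}
and by zero on monomials that miss one of $\dd x_1,\dots,\dd x_q$. Up to the sign, this is the integral over the real simplex $x_i\geq0$, $\sum_i x_i=p^e$. It commutes with the transition maps. By \eqref{eq:integral},
\begin{gather}\label{eq:estimate}
\int\big(J^{[s]}\otimes\Omega^h_{P_q}\big)\subset(p^e)^{[s+q]}\,\hO^{h-q}_A\qquad(s\geq0).
\end{gather}

\begin{lemma}\label{lem:stokes}
The map $\int:\Tot(D_{\bullet}\otimes\Omega^{\bullet}_{P_{\bullet}})\rightarrow\hO^{\bullet}_A$ is a chain map. For $1\leq r<p$ it restricts to a map $\Tot F^r(P_{\bullet},A_e)\rightarrow p^{r,e}\hO_A$. Compatibly with the transition maps, this is the equivalence obtained by identifying both sides with $F^r(A_e)$ through \eqref{eq:poincare}.
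\end{lemma}
\begin{proof}
For a polynomial form $\alpha$ on the $q$-simplex, Stokes' formula reads
\begin{gather*}
\int_{\Delta^q}\dd\alpha=\sum_i(-1)^i\int_{\Delta^{q-1}}d_i\alpha+(-1)^q\,\dd\!\int_{\Delta^q}\alpha.
\end{gather*}
With the sign in \eqref{eq:integral}, this says that $\int$ is a chain map on polynomial forms. The general case follows because $\hO_A^{\bullet}$ is torsion free and $\int$ is continuous. The restriction exists by \eqref{eq:estimate}.

By \eqref{eq:poincare}, the simplicial object $F^r(P_{\bullet},A_e)$ is equivalent to the constant object $F^r(A_e)$. So the equivalence in question is inverse to the inclusion of the term $F^r(P_0,A_e)=p^{r,e}\hO_A$ into the total complex. The map $\int$ is a retraction of this inclusion, and both commute with the transition maps.
\end{proof}

\subsection{Denominators}
The HKR map divides an $h$-form by $h!$. The following lattices absorb these denominators. For $r\in\ZZ$ and $0\leq j\leq p-2$, let
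\begin{gather}\label{eq:G}
G^{r,j}_e=\sum_{s\geq\max(r-j,0)}\frac{p^{es}}{s!\,(s+j)!}\,\hO^j_A\ \subset\ \hO^j_A[1/p].
\end{gather}
For other $j$ let $G^{r,j}_e=0$, and send forms of degree $j\geq p-1$ to zero. Directly from \eqref{eq:G},
\begin{gather}\label{eq:inclusions}
G^{r+1,j}_e\subset G^{r,j}_e,\qquad G^{r,j}_n\subset G^{r,j}_m\quad(n>m),\qquad\dd G^{r,j}_e\subset G^{r+1,j+1}_e.
\end{gather}
So $G^r_e=G_e^{r,\bullet}$ is a complex. By \eqref{eq:estimate} with $s=0$,
\begin{gather}\label{eq:lands}
\frac{1}{h!}\int\Omega^h_{P_q}\subset G^{h,h-q}_e.
\end{gather}

\begin{lemma}\label{lem:lattices}
Let $0\leq j\leq p-2$.
\begin{enumerate}[(i)]
\item We have $G^{r,j}_e=p^{a}\hO^j_A$ for an integer $a$ that tends to $\infty$ with $r$.
\item If $r\leq p-2$, or if $r=p-1$ and $j\geq1$, then $G^{r,j}_e=p^{e\max(r-j,0)}\hO^j_A$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Since $p\geq5$, the $s$-th coefficient in \eqref{eq:G} has valuation at least $s-(2s+j)/4$.

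(ii) Let $s_0=\max(r-j,0)$, so that $s_0\leq p-2$ and $s_0+j\leq p-1$. It suffices to show $v_p(s!)+v_p((s+j)!)\leq l$ for $s=s_0+l$ and $l\geq0$. This is clear for $l=0$ and $l=1$. For $l\geq2$, each of the two terms is at most $1+\lfloor(l-1)/4\rfloor\leq l/2$.
\end{proof}

\section{The Chern character isomorphism}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $p\geq5$, let $X_{\centerdot}$ be a $p$-adic smooth scheme, and let $n>m\geq1$. If $X_1$ is affine, then
\begin{gather*}
\ch:K_i(X_n,X_m)\longrightarrow\bigoplus_{r=1}^iH^{2r-i-1}\Gamma\big(X_1,p^{r,m}_{r,n}\Omega^{\bullet}_{X_{\centerdot}}\big)
\end{gather*}
is bijective for $0\leq i\leq p-3$ and surjective for $i=p-2$. For any $X_{\centerdot}$, the same holds for the associated map of Zariski or Nisnevich sheaves on $X_1$.
\end{theorem}

The second assertion follows from the first, applied to the affine schemes \'etale over $X_1$ and their unique liftings. By \eqref{eq:relative}, the first assertion depends only on $X_n$. An affine smooth $W_n$-scheme lifts to an affine smooth $W$-scheme \cite[Th\'eor\`eme 6]{Elk73}. So we may assume that $X_e=\operatorname{Spec}A_e$ with $A$ as in \S\ref{sec:simplices}.

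\subsection{The integrated HKR map}
For essentially smooth $P$, let $\tO^h_P=\frac{1}{h!}\Omega^h_P\subset\Omega^h_P[1/p]$. The formula
\begin{gather*}
\mu(a_0\otimes\dots\otimes a_h)=\frac{1}{h!}\,a_0\,\dd a_1\cdots\dd a_h
\end{gather*}
defines a map of mixed complexes $\mu:(C(P),b,B)\rightarrow(\tO^{\bullet}_P,0,\dd)$. By the HKR theorem, it induces isomorphisms $\HH_h(P)\cong\Omega^h_P=\tO^h_P$ for $h<p$. See \cite[\S1.3, \S2.3, and Theorem 3.4.4]{Lod98}.

\begin{construction}\label{cons:f}
Let $M_e=\Tot C(P_{\bullet})$, with Connes' operator multiplied by $(-1)^q$ in simplicial degree $q$. By Lemma \ref{lem:resolution}(i), this mixed complex represents $\HH(A_e)$. Let
\begin{gather*}
L_e=\bigoplus_{r\in\ZZ}G^r_e[2r],
\end{gather*}
where $u$ acts by the inclusions $G^r_e\subset G^{r-1}_e$. In each degree this is a finite sum. For $x\in C_h(P_q)$, let $\chi(x)=\int\mu(x)$, placed in the summand $r=h$; this is possible by \eqref{eq:lands}. Define
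\begin{gather*}
f_e:M_e[[u]]\rightarrow L_e,\qquad f_e\Big(\sum_lx_lu^l\Big)=\sum_lu^l\chi(x_l).
\end{gather*}
The $l$-th term contributes to $G^{r,j}_e$ an element of $G^{r+l,j}_e$, so the sum converges by Lemma \ref{lem:lattices}(i). The map $f_e$ is $u$-linear and commutes with the transition maps. It is a chain map because $\mu b=0$, $\mu B=\dd\mu$, and $\int$ is a chain map.
\end{construction}

\subsection{The map on Hochschild homology}

\begin{lemma}\label{lem:HH}
Let $\Phi_e$ be the fiber of $f_e/u:M_e\rightarrow L_e/u$. Then $\Phi_e$ is $(p-1)$-connective, and $H_{p-1}(\Phi_e)\cong\Omega^{p-1}_A/p^e$ compatibly with the transition maps.
\end{lemma}
\begin{proof}
Since $u$ is injective on $L_e$, we have $L_e/u\simeq\bigoplus_h(G^h_e/G^{h+1}_e)[2h]$. The differential is zero by \eqref{eq:inclusions}. The term $G^{h,j}_e/G^{h+1,j}_e$ lies in degree $2h-j$ and vanishes unless $0\leq j\leq\min(h,p-2)$. So the summands with $h\geq p$ are $(p+2)$-connective, and we may discard them. Then $f_e/u$ becomes
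\begin{gather*}
M_e\xrightarrow{\ \mu\ }\bigoplus_{h<p}\Omega^h_{P_{\bullet}}[h]\xrightarrow{\ \int\ }\bigoplus_{h<p}(G^h_e/G^{h+1}_e)[2h].
\end{gather*}
The first map has $p$-connective fiber, because this holds in each simplicial degree by the HKR theorem. So in degrees $\leq p-1$ the homology of $\Phi_e$ is that of the fiber of the second map.

By Lemma \ref{lem:resolution}(ii) and \eqref{eq:integral}, the second map induces on homology the direct sum, over $j,s\geq0$ with $j+s<p$, of the maps
\begin{gather}\label{eq:volume}
\Omega^j_A/p^e\longrightarrow G^{j+s,j}_e/G^{j+s+1,j}_e,\qquad\omega\mapsto\pm\frac{p^{es}}{s!}\,\omega,
\end{gather}
in degree $j+2s$. They are all surjective by \eqref{eq:G}, so the homology of the fiber is the sum of their kernels.

Suppose $j+2s\leq p-1$ and $j\leq p-2$. Then $j+s+1\leq p-1$, and equality forces $j\geq p-3\geq1$. By Lemma \ref{lem:lattices}(ii), the target of \eqref{eq:volume} is $p^{es}\hO^j_A/p^{e(s+1)}\hO^j_A$, and the map is bijective. The only other summand in degrees $\leq p-1$ is $(j,s)=(p-1,0)$. Its target is zero, so its kernel is $\Omega^{p-1}_A/p^e$.
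\end{proof}

\subsection{Identification with the Chern character}
We have $\tO^{\bullet}_P[[u]]=\prod_r\tO^{\geq r}_P[2r]$, where the $r$-th factor consists of the $\tO^h_Pu^{h-r}$ with $h\geq r$. Let $\mu_r$ be the $r$-th component of $\mu:C(P)[[u]]\rightarrow\tO^{\bullet}_P[[u]]$.

\begin{lemma}\label{lem:dennis}
For $1\leq r<p$, the natural maps $\mu_r\circ\tr$ and $\ch^{\dR}_r$ from $\BGL(P)^+$ to $\tO^{\geq r}_P[2r]$ are homotopic, up to a sign depending only on $r$.
\end{lemma}
\begin{proof}
By \eqref{eq:even} for $E=\tO^{\geq r}$ and Theorem \ref{thm:BGL}, it suffices to compare their classes in $H^r(\mathrm{B}T_N,\Omega^r)$. The projection of $\mu_r\circ\tr$ to $\Omega^r_P[r]$ is the composite of $\mu$ with the Dennis trace
\begin{gather*}
(g_1,\dots,g_r)\mapsto\operatorname{trace}\big((g_1\cdots g_r)^{-1}\otimes g_1\otimes\dots\otimes g_r\big)
\end{gather*}
\cite[\S8.4]{Lod98}. On diagonal matrices $g_k=\operatorname{diag}(g_{k,1},\dots,g_{k,N})$, this composite is the cocycle $\frac1{r!}\sum_a\dd\log g_{1,a}\cdots\dd\log g_{r,a}$. Its class is $\pm\frac1{r!}\sum_a\xi_a^r$.
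\end{proof}

\begin{lemma}\label{lem:identify}
For $1\leq r\leq p-2$, the $r$-th component of $f_e\circ\tr:\BGL(A_e)^+\rightarrow L_e$ is homotopic, up to the same sign, to
\begin{gather*}
\BGL(A_e)^+\xrightarrow{\ch_r}F^r(A_e)[2r]\simeq p^{r,e}\hO_A[2r]\longrightarrow G^r_e[2r].
\end{gather*}
The homotopies for $e=n,m$ can be chosen compatibly with the transition map.
\end{lemma}
\begin{proof}
The last arrow discards the forms of degree $\geq p-1$; see Lemma \ref{lem:lattices}(ii). By Lemma \ref{lem:resolution}(i), the map $|\BGL(P_{\bullet})|\rightarrow\BGL(A_e)^+$ is a stable equivalence, so it suffices to compare the two maps on $|\BGL(P_{\bullet})|$. There both have the form
\begin{gather*}
|\BGL(P_{\bullet})|\xrightarrow{|\gamma|}\Tot\tO^{\geq r}_{P_{\bullet}}[2r]\xrightarrow{\ \int\ }G^r_e[2r]
\end{gather*}
for a natural map $\gamma$ on essentially smooth algebras. For the first map $\gamma=\mu_r\circ\tr$, by the naturality of $\tr$ and Construction \ref{cons:f}. For the second map $\gamma=\ch^{\dR}_r$, by the naturality of $\ch_r$ and Lemma \ref{lem:stokes}. Now apply Lemma \ref{lem:dennis}. Its homotopy is natural in $P$, so it is compatible with the transition map.
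\end{proof}

\subsection{Completion of the proof of Theorem \ref{thm:main}}
Let $M$ be the mapping fiber of $M_n\rightarrow M_m$, which represents $\HH(A_n,A_m)$. Let $L=(L_m/L_n)[-1]$. The maps $f_n$ and $f_m$ induce a $u$-linear chain map
\begin{gather*}
f:M[[u]]\longrightarrow\fib(L_n\rightarrow L_m)\xrightarrow{\ \sim\ }L.
\end{gather*}
By Lemma \ref{lem:lattices}(ii), $G^r_n=G^r_m$ for $r\leq0$, and $G^r_m/G^r_n=p^{r,m}_{r,n}\Omega^{\bullet}_A$ for $1\leq r\leq p-2$. Hence
\begin{gather}\label{eq:L}
L=\bigoplus_{r=1}^{p-2}p^{r,m}_{r,n}\Omega^{\bullet}_A[2r-1]\ \oplus\bigoplus_{r\geq p-1}(G^r_m/G^r_n)[2r-1].
\end{gather}
The second sum lies in degrees $\geq2(p-1)-1-(p-2)=p-1$. In particular $L$ is bounded below. It satisfies \eqref{eq:prozero} by Lemma \ref{lem:lattices}(i), since $G^{r+l}_m\subset G^r_n$ for $l\gg0$.

The fiber of $f/u$ is $\fib(\Phi_n\rightarrow\Phi_m)$. By Lemma \ref{lem:HH}, both $\Phi_n$ and $\Phi_m$ are $(p-1)$-connective, and the map is surjective on $H_{p-1}$. So this fiber is $(p-1)$-connective. Proposition \ref{prop:criterion} with $c=p-1$ shows that
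\begin{gather*}
f\circ\tr:K_i(A_n,A_m)\longrightarrow H_i(L)
\end{gather*}
is bijective for $i\leq p-3$ and surjective for $i=p-2$. For $0\leq i\leq p-2$, \eqref{eq:L} gives
\begin{gather*}
H_i(L)=\bigoplus_{r=1}^iH^{2r-i-1}\big(p^{r,m}_{r,n}\Omega^{\bullet}_A\big),
\end{gather*}
because the summands with $r>i$ vanish. For $i=0$ both sides of the theorem are therefore zero. For $i\geq1$, the $r$-th component of $f\circ\tr$ is $\pm\ch_r$ by Lemma \ref{lem:identify}. This proves the theorem.\qed

\end{document}
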